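\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\del}{\mathsf{Delete}}
\newcommand{\delsave}{\mathsf{DelSave}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof that Planar Graphs are Weakly $4$-Degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Weak degeneracy measures how well a graph can be colored by a greedy procedure in which each vertex may try to spare one of its neighbors the loss of a color. Bernshteyn, Lee, and Smith-Roberge showed that every planar graph is weakly $4$-degenerate, which implies Thomassen's $5$-list-coloring theorem together with its online and correspondence versions. We give a short, self-contained proof of their result. The idea is to contract the deleted vertices into one vertex of a precolored cycle of length at most $4$. All the separations that the induction must handle are then short cycles, and a single argument disposes of them.
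\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges, and $\N$ includes $0$. A graph is \emph{$d$-degenerate} if its vertices can be deleted one at a time so that none of them loses more than $d$ neighbors before its turn. Such a graph can be colored greedily from lists of size $d+1$. The greedy procedure can sometimes do better: when a vertex $u$ has more colors available than its neighbor $w$, we can give $u$ a color that $w$ could not have used anyway. Bernshteyn and Lee turned this observation into a graph parameter. We use the formulation from \cite{BLS}, in which $f(v)+1$ stands for the number of colors still available at $v$.

\begin{definition}[Weak degeneracy \cite{BL}]
Let $G$ be a graph with a function $f \colon V(G) \to \N$, and call $f(v)$ the \emph{value} of $v$. The operation $\del(u)$ removes the vertex $u$ and lowers the value of each of its neighbors by $1$. For a neighbor $w$ of $u$, the operation $\delsave(u,w)$ does the same, except that $w$ keeps its value if the current value of $u$ is greater than that of $w$. An operation is \emph{legal} if it makes no value negative. We call $G$ \emph{weakly $f$-degenerate} if some sequence of legal operations removes all its vertices, and \emph{weakly $d$-degenerate} if this holds when $f$ is the constant $d$.
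\end{definition}

If $G$ is weakly $d$-degenerate, then its list-chromatic number, DP-chromatic number, paint number, and DP-paint number are all at most $d+1$ \cite[Proposition 1.3]{BL}. The following result therefore strengthens Thomassen's theorem \cite{Tho} on the $5$-list-colorability of planar graphs. By an example of Voigt \cite{Voi}, the constant cannot be lowered.

\begin{thm}[Bernshteyn--Lee--Smith-Roberge \cite{BLS}]\label{thm:main}
Every planar graph is weakly $4$-degenerate.
\end{thm}

Thomassen's argument sets colors aside for later use, and the attempt in \cite{BL} to imitate this with $\delsave$ turned out to be flawed. The proof in \cite{BLS} builds instead on an induction of Dvo\v{r}\'ak, Lidick\'y, and Mohar \cite[Theorem 6]{DLM}. There, up to three consecutive vertices on the outer face are precolored, the other vertices on that face have reduced values, and on an independent set of them the values are reduced once more. Davies and Smith-Roberge \cite{DaS} and Dvo\v{r}\'ak and Smith-Roberge \cite{DvS} have since strengthened Theorem~\ref{thm:main}, obtaining a local girth version and a counting version respectively. Both use more elaborate forms of this induction, with additional exceptional configurations.

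Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We keep the independent set of \cite{DLM,BLS}, and the three short sequences of operations in \S\ref{sec:end} all occur in \cite{BLS}. What changes is the setting. We represent the outer face by a vertex $r$, so that deleting a boundary vertex amounts to contracting it into $r$, a point of view taken by Wood and Linusson \cite{WL} in their work on $K_5$-minor-free graphs. The new step is to regard $r$ as one more precolored vertex, which closes the precolored path into a cycle of length at most $4$.

Chords and $2$-chords of the old boundary now become triangles and $4$-cycles through $r$, and the inside of \emph{any} triangle or $4$-cycle has the same form as the original problem. Thus Claim~\ref{claim:cycles} below replaces the separate treatments of chords, $2$-chords, and separating cycles in \cite{BLS}. Nor do we need the graph to be connected, $2$-connected, or triangulated, or its boundary to be long. Of the fifteen claims in \cite{BLS}, three short ones are left to prove, and we rely on no outside results beyond elementary plane topology.

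\section{The inductive statement}

We do not distinguish between a function and its restriction to the vertex set of a subgraph. Two immediate consequences of the definition will be needed; the second is the $\mathsf{Omit}$ rule of \cite{DvS}.

\begin{lemma}\label{lemma:basic}
Let $G$ be a graph and let $f \colon V(G) \to \N$.
\begin{enumerate}
\item[\upshape(a)] If $uw \in E(G)$ and $k$ is an integer with $f(u) > k$ and $f(w) \geq k$, then $w$ still has value at least $k$ after $\delsave(u,w)$.
\item[\upshape(b)] If $f(v) \geq \deg_G(v)$ and $G - v$ is weakly $f$-degenerate, then so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), either $f(w) = k$ and $w$ keeps its value, or $f(w) \geq k+1$. In (b), delete $v$ last.
\end{proof}

Let $G$ be a plane graph, not necessarily connected, whose outer face is bounded by a cycle $C$. The vertices not on $C$ are \emph{inner}, and $G - C$ is the subgraph they induce. A cycle $D$ \emph{encloses} the vertices lying in the bounded open region it determines. We write $\deg_D(y)$ for the number of neighbors of $y$ on $D$, and $\mathbf{1}_I$ for the indicator function of a set $I$.

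\begin{thm}\label{thm:inductive}
Let $G$ be a plane graph whose outer face is bounded by a cycle $C$ of length $3$ or $4$. Let $r \in V(C)$, and let $I$ be an independent set of inner neighbors of $r$. If $f \colon V(G - C) \to \N$ satisfies
\begin{equation}\label{eq:demand}
f(y) \,\geq\, 4 - \deg_C(y) - \mathbf{1}_I(y) \qquad \text{for every inner vertex } y,
\end{equation}
then $G - C$ is weakly $f$-degenerate.
\end{thm}

We call the right-hand side of \eqref{eq:demand} the \emph{demand} of $y$. One may picture $C$ as already deleted, with the edges from $r$ to $I$ counting twice. Note that $f$ is required to be nonnegative. This follows from \eqref{eq:demand} except at a vertex of $I$ with four neighbors on $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:inductive}]
Draw the given graph in the plane and surround it by a new triangle $C$. Apply Theorem~\ref{thm:inductive} with any $r \in V(C)$, with $I = \varnothing$, and with $f$ the constant $4$.
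\end{proof}

\section{Proof of Theorem~\ref{thm:inductive}}

\subsection{A minimal counterexample}

Assume that the theorem is false, and take a counterexample $(G,C,r,I,f)$ with as few inner vertices as possible. Since $f$ is nonnegative, there are at least two inner vertices. We may make the following assumptions, because the changes involved preserve the hypotheses and affect neither $G - C$ nor $f$.
\begin{itemize}
\item \emph{$C$ has no chord.} If it has one, erase it.
\item \emph{$r$ has an inner neighbor.} Otherwise $r$ has degree $2$. As $C$ is chordless and encloses a vertex, the bounded face at $r$ has an inner vertex on its boundary, and we join $r$ to that vertex.
\item \emph{$I$ is a maximal independent set of inner neighbors of $r$.} If it is not, enlarge it.
\end{itemize}

\subsection{Triangles and $4$-cycles}

\begin{claim}\label{claim:cycles}
Let $D \neq C$ be a cycle of length at most $4$ that encloses a vertex. Then $D$ is a $4$-cycle and encloses exactly one vertex. This vertex lies in $I$ and is adjacent to every vertex of $D$.
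\end{claim}
\begin{proof}
Let $A$ be the set of vertices enclosed by $D$. By minimality, the theorem applies to $G - A$ and $I \setminus A$, so some legal sequence of operations removes all inner vertices of $G - A$. Perform this sequence in $G - C$. What remains is $G[A]$, and, since all neighbors of a vertex $y \in A$ lie in $A \cup V(D)$, its new value satisfies
\[
f'(y) \,\geq\, 4 - \deg_D(y) - \mathbf{1}_I(y).
\]

Suppose that $f'$ is nonnegative. Values never increase, so the operations were legal in $G - C$. Since $C$ is chordless, $D$ passes through an inner vertex of $G$, and hence $A$ is a proper subset of $V(G - C)$. By minimality, the theorem applies to $D$ together with everything inside it, with the independent set $I \cap A$. (If $I \cap A \neq \varnothing$, then $r$ lies on $D$; otherwise any vertex of $D$ can play the role of $r$.) So we can legally remove $A$ as well, a contradiction.

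Therefore $f'(y) < 0$ for some $y \in A$, which forces $y \in I$ and $\deg_D(y) = 4$. As $D$ was arbitrary, this shows that no triangle other than $C$ encloses a vertex. The four edges from $y$ to $D$ cut the inside of $D$ into such triangles, so $A = \set{y}$.
\end{proof}

\subsection{The neighborhood of $r$}

List the neighbors of $r$ in their order around $r$ as $v_0, v_1, \ldots, v_t, v_{t+1}$, where $v_0$ and $v_{t+1}$ lie on $C$. Thus $t \geq 1$ and $I \subseteq \set{v_1, \ldots, v_t}$. Because $r$ is on the outer face, a cycle through the edges $rv_j$ and $rv_k$ encloses every $v_\ell$ with $j < \ell < k$ that it does not pass through. Call an inner vertex \emph{distant} if it is not adjacent to $r$.

\begin{claim}\label{claim:path}
For $1 \leq j \leq t$, every neighbor of $v_j$ is either distant or one of $r$, $v_{j-1}$, $v_{j+1}$.
\end{claim}
\begin{proof}
An edge $v_jv_k$ with $|j-k| \geq 2$ would give a triangle $rv_jv_k$ enclosing a vertex, contrary to Claim~\ref{claim:cycles}. It remains to exclude the possibility that $C$ has a fourth vertex $c$ and that some inner $v_j$ is adjacent to $c$. Choose such a $v_j$, taking it in $I$ if possible. There is a second inner vertex $y$, and one of the $4$-cycles $rv_0cv_j$ and $rv_jcv_{t+1}$ encloses it. By Claim~\ref{claim:cycles}, $y$ lies in $I$ and is adjacent to both $c$ and $v_j$. Our choice then gives $v_j \in I$, contradicting the independence of $I$.
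\end{proof}

\begin{claim}\label{claim:common}
Any two of $v_1, \ldots, v_t$ have at most one distant common neighbor.
\end{claim}
\begin{proof}
Suppose $v_j$ and $v_k$ have two, say $x$ and $x'$. Two of the paths $v_jrv_k$, $v_jxv_k$, $v_jx'v_k$ form a $4$-cycle enclosing the middle vertex of the third. None of $r$, $x$, $x'$ is in $I$, so this contradicts Claim~\ref{claim:cycles}.
\end{proof}

\subsection{Contracting into $r$}\label{sec:end}

Let $i$ be the least index with $v_i \in I$, and put $u = v_{i-1}$, $v = v_i$, and $w = v_{i+1}$. By Claim~\ref{claim:path} and the maximality of $I$, we have $i \in \set{1,2}$. If $i = 1$, then $u$ lies on $C$. If $i = 2$, then $u = v_1 \notin I$, and $u$ is adjacent to none of $v_3, \ldots, v_{t+1}$.

In each of the three cases below (see Figure~\ref{fig:cases}), we remove from $G - C$ a set $R \subseteq \set{u,v,w}$ with $R \cap I = \set{v}$. Let $G'$ be obtained from $G$ by contracting the edges between $r$ and $R$ into $r$ and then discarding loops and duplicate edges, keeping the edges of $C$. This is a plane graph with outer cycle $C$, and $G' - C = (G - C) - R$. We also choose a set $J$ of inner neighbors of $r$ in $G'$, disjoint from $I$, and let $I' = (I \setminus \set{v}) \cup J$. When we pass from $(G,I)$ to $(G',I')$, the demands change in two ways:
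\begin{itemize}
\item the demand of each distant vertex with a neighbor in $R$ drops by $1$, as it gains the neighbor $r$;
\item in addition, the demand of each vertex of $J$ drops by $1$.
\end{itemize}
Here and below, ``distant'' refers to $G$. In each case we check that $I'$ is independent and that the remaining values meet the new demands. Claim~\ref{claim:path} tells us which vertices each operation can affect.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\small},
  ix/.style={vx,fill=black,text=white},
  rt/.style={vx,rectangle}]
\begin{scope}
\node[rt] (r) at (1,1.1) {$r$};
\node[vx] (u) at (0,0) {$u$};
\node[ix] (v) at (1,0) {$v$};
\node[vx] (w) at (2,0) {$w$};
\draw (u)--(v)--(w) (r)--(u) (r)--(v) (r)--(w);
\node at (1,-1.7) {Case 1};
\end{scope}
\begin{scope}[xshift=3.6cm]
\node[rt] (r) at (1.5,1.1) {$r$};
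\node[vx] (u) at (0,0) {$u$};
\node[ix] (v) at (1,0) {$v$};
\node[vx] (w) at (2,0) {$w$};
\node[ix] (z) at (3,0) {$z$};
\node[vx] (x) at (1.5,-1) {$x$};
\draw (u)--(v)--(w)--(z) (r)--(u) (r)--(v) (r)--(w) (r)--(z) (v)--(x)--(w);
\node at (1.5,-1.7) {Case 2};
\end{scope}
\begin{scope}[xshift=8.2cm]
\node[rt] (r) at (1.5,1.1) {$r$};
\node[vx] (u) at (0,0) {$u$};
\node[ix] (v) at (1,0) {$v$};
\node[vx] (w) at (2,0) {$w$};
\node[ix] (z) at (3,0) {$z$};
\node[vx] (x) at (1,-1) {$x$};
\draw (u)--(v)--(w)--(z) (r)--(u) (r)--(v) (r)--(w) (r)--(z) (v)--(x)--(w) (u)--(x);
\node at (1.5,-1.7) {Case 3};
\end{scope}
\end{tikzpicture}
\caption{Typical pictures for the three cases, with the members of $I$ filled in.}\label{fig:cases}
\end{figure}

\medskip
\noindent\underline{\emph{Case} 1:} $w$ has no neighbor in $I \setminus \set{v}$.

\smallskip
Apply $\del(v)$. Let $R = \set{v}$, and let $J$ consist of those of $u$, $w$ that are inner and adjacent to $v$. Then $I'$ is independent, by the case assumption and the remark on $u$ above. The vertices that lose value are those of $J$ and the distant neighbors of $v$. Each loses $1$, and so does its demand.

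\medskip
In the other two cases, $w$ has a neighbor $z \in I \setminus \set{v}$. By the choice of $i$ and Claim~\ref{claim:path}, $w$ is inner and $z = v_{i+2}$. Also, $w \notin I$, as $I$ is independent. From \eqref{eq:demand} and Claim~\ref{claim:path} we get
\[
f(w) \geq 3, \qquad f(v) \geq 1, \qquad \text{and, if $i = 2$,} \quad f(u) \geq 2 \ \text{ and } \ f(v) \geq 2.
\]
Both cases begin with $\delsave(w,z)$. The demand of $z$ is at most $2$, so by Lemma~\ref{lemma:basic}(a) it is still met afterward. Since $z$ is adjacent to neither $u$ nor $v$, we need not consider it again.

Let $X$ be the set of distant common neighbors of $v$ and $w$, so $|X| \leq 1$ by Claim~\ref{claim:common}. If $x \in X$ were adjacent to some $v_j$ with $j \geq i+2$, then the $4$-cycle $rvxv_j$ would enclose $w \notin I$, contrary to Claim~\ref{claim:cycles}. Hence
\begin{equation}\label{eq:x}
\text{no vertex of $X$ has a neighbor in } (I \setminus \set{v}) \cup \set{v_{t+1}}.
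\end{equation}

\noindent\underline{\emph{Case} 2:} $i = 1$, or $u$ has no neighbor in $X$.

\smallskip
Apply $\delsave(w,z)$, which leaves $v$ with a nonnegative value, and then $\del(v)$. Let $R = \set{v,w}$ and $J = X \cup (\set{u} \setminus V(C))$. Then $I'$ is independent, by \eqref{eq:x}, the case assumption, and the remark on $u$. A vertex of $X$ loses $2$, every other distant vertex with a neighbor in $R$ loses $1$, and $u$, if inner, loses at most $1$. The drop in demand covers each of these losses.

\medskip
\noindent\underline{\emph{Case} 3:} $i = 2$ and $X = \set{x}$, where $x$ is adjacent to $u$.

\smallskip
The $4$-cycle $ruxw$ encloses $v$, so the neighbors of $v$ are exactly $r$, $u$, $x$, and $w$ by Claim~\ref{claim:cycles}. Apply $\delsave(w,z)$, after which $u$ has value at least $2$ and $v$ has value at least $1$. Then apply $\delsave(u,v)$. By Lemma~\ref{lemma:basic}(a), $v$ still has value at least $1$, and its only neighbor left in $G - C$ is $x$. By Lemma~\ref{lemma:basic}(b), we may therefore discard $v$ without changing any value. Let $R = \set{u,v,w}$ and $J = \set{x}$. Then $I'$ is independent by \eqref{eq:x}. The vertex $x$ loses $2$, and, by Claim~\ref{claim:common} applied to $u$ and $w$, every other distant vertex with a neighbor in $R$ loses $1$. Again the drop in demand covers the losses.

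\medskip
In all three cases, the resulting values $f'$ satisfy \eqref{eq:demand} for $G'$ and $I'$. By Claim~\ref{claim:path} and \eqref{eq:x}, no vertex of $I'$ has four neighbors on $C$ in $G'$, so $f'$ is nonnegative. No value on $R$ became negative either, so the operations we performed were legal. As $G'$ has fewer inner vertices than $G$, the graph $G' - C$ is weakly $f'$-degenerate. Consequently, $G - C$ is weakly $f$-degenerate. This contradiction proves Theorem~\ref{thm:inductive}. \qed

\end{document}
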